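\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Con}[Theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem*{Example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\supp}{supp}

\title{The $d$-improper independence number of the ternary Hamming graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the largest subsets of the Hamming graph $H(n,3)$ that induce maximum degree at most $d$. This is the ternary version of the problem that Huang solved to prove the Sensitivity Conjecture. For $d=1$, Potechin and Tsang constructed a set of size $3^{n-1}+18$, while the best known upper bounds exceed the independence number $3^{n-1}$ by a term of order $3^n/n$. We prove that the maximum is exactly $3^{n-1}+18$ for all sufficiently large $n$.

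For every fixed $d\geq1$, we show that the maximum is $(1+e^{-\Theta(n)})3^{n-1}$, an exponential improvement on the error term in the ratio bound. The proofs combine a Fourier-analytic stability theorem with a structure theorem for $1$-improper $3$-colourings, and use no computer search.
\end{abstract}

\section{Introduction}

A set of vertices is a \textsl{$d$-improper independent set} if it induces a subgraph of maximum degree at most $d$. These sets are the colour classes of $d$-improper colourings. We write $\alpha^d(G)$ for their largest size in a graph $G$, so that $\alpha^0(G)$ is the independence number.

Guo, Kang and Zwaneveld~\cite{GKZ} began a systematic study of algebraic methods for improper colourings. Their conjecture on strong products has since been disproved~\cite{NS}, and the extent of its failure determined~\cite{Lec}. We return to a problem that motivated their work, which is to bound $\alpha^d$ in highly symmetric graphs. The basic examples are the Hamming graphs $H(n,q)$, in which two elements of $\Z_q^n$ are adjacent if they differ in one coordinate. The independence number of $H(n,q)$ is $q^{n-1}$.

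Huang~\cite{Hua} proved that $\alpha^d(H(n,2))=2^{n-1}$ for $d<\sqrt n$, and asked about other symmetric graphs. For $q\geq3$ it turns out that $\alpha^1(H(n,q))>q^{n-1}$ for all $n$~\cite{GMK,Tan}. Potechin and Tsang~\cite[Question~1]{PT} then asked for the value of $\alpha^1(H(n,3))$. We will use two of their results.

\begin{Theorem}[Potechin and Tsang~\cite{PT}]\label{thm:PT}\leavevmode
\begin{enumerate}[(a)]
\item For every $n\geq6$, we have $\alpha^1(H(n,3))\geq3^{n-1}+18$.
\item A $1$-improper independent set of $H(n,3)$ that is disjoint from some maximum independent set has at most $3^{n-1}+1$ vertices.
\end{enumerate}
\end{Theorem}

They also showed that (a) is tight for $n=6$. With a SAT solver, they obtained the upper bound $3^{n-1}+81$ for sets that meet every line in some coordinate direction; see also the account in~\cite{Pop}. Without such a hypothesis much less was known. The ratio bound for induced subgraphs~\cite{Hae} gives
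\begin{equation}\label{eq:ratio}
\alpha^d(H(n,3))\leq\left(1+\frac dn\right)3^{n-1}.
\end{equation}
Asensio, Filmus, Garc\'ia-Marco and Knauer~\cite{AFGK} proved a bound with an error term of the same order. They also showed that
\begin{equation}\label{eq:lift}
\alpha^d(H(n,q))\geq q^{n-1}+q^{\lfloor(d-1)n/d\rfloor}\qquad\text{for } q\geq3 \text{ and } 1\leq d<n,
\end{equation}
and asked for the exponential gap between these bounds to be closed.

Our main result answers the question of Potechin and Tsang in all large dimensions.

\begin{Theorem}\label{thm:main}
For every sufficiently large $n$, we have
\[\alpha^1(H(n,3))=3^{n-1}+18.\]
\end{Theorem}

Our second result concerns general $d$. For fixed $d$, the exponential decay in \eqref{eq:lift} is the true behaviour when $q=3$. Uniformly in $d$, the error term is smaller than any power of the one in \eqref{eq:ratio}.

\begin{Theorem}\label{thm:general}\leavevmode
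\begin{enumerate}[(a)]
\item For every $d\geq1$ there is $c_d>0$ such that $\alpha^d(H(n,3))\leq(1+4e^{-c_dn})3^{n-1}$ for all $n$.
\item For every integer $a\geq1$ there is $C_a$ such that $\alpha^d(H(n,3))\leq(1+C_a(d/n)^a)3^{n-1}$ for all $1\leq d\leq n$.
\end{enumerate}
\end{Theorem}

Together with a short construction, Theorem~\ref{thm:main} identifies the cases in which the conclusion of Huang's theorem survives up to an additive constant.

\begin{Cor}\label{cor:bounded}
Fix $q\geq2$ and $d\geq1$. Then $\alpha^d(H(n,q))-q^{n-1}$ is bounded as $n\to\infty$ if and only if $q=2$ or $(q,d)=(3,1)$.
\end{Cor}

Our proofs give neither an explicit threshold in Theorem~\ref{thm:main} nor the dependence of $c_d$ on $d$ that \eqref{eq:lift} suggests. We leave both open.

\begin{Con}
Theorem~\ref{thm:main} holds for all $n\geq6$, and Theorem~\ref{thm:general}(a) holds with $c_d=c/d$ for an absolute constant $c>0$.
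\end{Con}

The paper is arranged as follows. Section~\ref{sec:prelim} collects elementary facts and the construction for Corollary~\ref{cor:bounded}. In Section~\ref{sec:spectral} we show that a $d$-improper independent set with more than $3^{n-1}$ vertices has an influential coordinate, and deduce Theorem~\ref{thm:general}. That section uses the linearity test of Blum, Luby and Rubinfeld~\cite{BLR}, and hypercontractivity in the manner of~\cite{KKL,Fri}. It also uses the idea from~\cite{MOO,EWW} that small influences stay small under random restriction. Section~\ref{sec:exact} proves Theorem~\ref{thm:main}, with one local lemma deferred to Appendix~\ref{app}. Two ideas in that section come from~\cite{PT}: treating one coordinate as a colour, and locating the surplus vertices in structured subcubes of bounded codimension.

\subsection{Definitions}

We write $\Z_3=\{0,1,-1\}$, and $e_1,\dots,e_n$ for the standard basis of $\Z_3^n$. To \textsl{reflect} a coordinate is to negate it. A \textsl{subcube} is obtained by giving \textsl{fixed} values to some coordinates and leaving the others \textsl{free}. A \textsl{line in direction $i$} is a subcube whose only free coordinate is $i$.

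Let $S\subseteq\Z_3^n$. For $J\subseteq[n]$ and $u\in\Z_3^J$, the \textsl{fibre} $S_u\subseteq\Z_3^{[n]\setminus J}$ consists of all $y$ with $(u,y)\in S$. We call it a fibre \textsl{over $J$}, and define the fibres $\phi_u$ of a colouring $\phi$ in the same way. The three fibres over $\{i\}$ are the \textsl{layers in direction $i$}. The \textsl{density}, \textsl{excess} and \textsl{relative excess} of $S$ are
\[\mu(S)=|S|/3^n,\qquad \ex(S)=|S|-3^{n-1},\qquad \eps(S)=\ex(S)/3^{n-1}.\]
Thus $\ex(S)$ is the sum of the excesses of the fibres over $J$, and $\eps(S)$ is the average of their relative excesses.

The \textsl{influence} $I_i(S)$ is the average of $(|S\cap\ell|-1)^2$ over the lines $\ell$ in direction $i$. The \textsl{total influence} is $I(S)=\sum_iI_i(S)$. We omit $S$ from the notation when it is understood.

\section{Preliminary observations}\label{sec:prelim}

A set is \textsl{Latin} if it has the form $\{x:\beta\cdot x=c\}$ with $\beta\in\{\pm1\}^n$. The Latin sets are exactly the maximum independent sets of $H(n,3)$; see~\cite[Section~2]{PT}. Equivalently, the proper $3$-colourings are the maps $x\mapsto\beta\cdot x+c$ with $\beta\in\{\pm1\}^n$. Distinct Latin sets differ on a set of density at least $4/9$.

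\begin{Lemma}\label{lem:basic}
Let $S\subseteq\Z_3^n$ induce $m_i$ edges in direction $i$.
\begin{enumerate}[(a)]
\item We have $I_i=2m_i/3^{n-1}-\eps$ and $|\eps|\leq I_i$.
\item The average total influence of the layers in direction $i$ is $I-I_i$.
\item If $S$ is a $d$-improper independent set, then $I\leq d(1+\eps)-n\eps$. Moreover, $I\leq6d\mu(S\setminus B)-n\eps$ for every Latin set $B$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (a), average the relations $(s-1)^2=s(s-1)-(s-1)$ and $|s-1|\leq(s-1)^2$, where $s=|S\cap\ell|$. Part (b) is immediate from the definition. For (c), sum (a) over $i$. The number of edges is at most $d|S|/2$, and it is at most $d|S\setminus B|$ because $B$ is independent.
\end{proof}

Next we show that over larger alphabets the excess is unbounded already for $d=1$.

\begin{Example}
Let $q\geq4$ and fix an integer $t$. For $y\in\{0,\dots,q-1\}^{n-1}$, define $\Psi(y)\subseteq\{0,1\}$ as follows. If some entry of $y$ is $0$ or $q-1$, let $j(y)$ be the position of the first such entry. Put $\Psi(y)=\{0\}$ if that entry is $0$, and $\Psi(y)=\{1\}$ if it is $q-1$. If there is no such entry, let $\Psi(y)$ be $\{0\}$, $\{0,1\}$ or $\{1\}$ according as the integer $\sum_iy_i$ is less than, equal to or greater than $t$. Let
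\[S=\Big\{\big(y,\psi+\textstyle\sum_iy_i\big):\psi\in\Psi(y)\Big\}\subseteq\Z_q^n.\]
An edge of $S$ in direction $n$ lies over a point $y$ with $\Psi(y)=\{0,1\}$. An edge in direction $i<n$ lies over a pair $y,y+e_i$ with $1\in\Psi(y)$ and $0\in\Psi(y+e_i)$, and this forces $i=j(y)=j(y+e_i)$. Hence $S$ induces maximum degree at most $1$. For the best choice of $t$, we have $|S|\geq q^{n-1}+(q-2)^{n-1}/(qn)$.
\end{Example}

Corollary~\ref{cor:bounded} follows from this example, \eqref{eq:lift}, Huang's theorem and Theorem~\ref{thm:main}.

\section{Spectral bounds for the \texorpdfstring{$d$-improper}{d-improper} independence number}\label{sec:spectral}

Let $\omega=e^{2\pi\mathrm i/3}$. The characters $\omega^{\alpha\cdot x}$ are eigenvectors of $H(n,3)$. We write $\hat h(\alpha)=\E_x[h(x)\omega^{-\alpha\cdot x}]$ and $\|h\|_2^2=\E|h|^2$, and $|\alpha|$ for the number of non-zero entries of $\alpha$. Let $E_i$ be the operator that averages over lines in direction $i$. It keeps exactly the Fourier coefficients with $\alpha_i=0$. To a set $S$ we associate the function $g=g_S=3\cdot\mathbf 1_S-1$, which satisfies
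\[g^2=g+2,\qquad \E g=\eps,\qquad \mu(\supp E_ig)\leq\|E_ig\|_2^2=I_i.\]

We use the following standard consequence of hypercontractivity; see~\cite{AG} or~\cite[Chapter~10]{OD}. For every $r\in(0,1)$ there is $\gamma(r)>0$ such that, for all $n$ and all $h:\Z_3^n\to\mathbb C$,
\begin{equation}\label{eq:hyper}
\sum_\alpha r^{|\alpha|}|\hat h(\alpha)|^2\leq\|h\|_\infty^2\,\mu(\supp h)^{1+\gamma(r)}.
\end{equation}
Put $\gamma=\gamma(1/2)$. Multiplying $h$ by a character gives, for all $\beta$ and $k$,
\begin{equation}\label{eq:ball}
\sum_{|\alpha|\leq k}|\hat h(\beta+\alpha)|^2\leq2^k\|h\|_\infty^2\,\mu(\supp h)^{1+\gamma}.
\end{equation}

Now let $\beta\in\{\pm1\}^n$. The vectors $\beta+\alpha$ and $\beta-\alpha$ have exactly $|\alpha|$ zero entries between them. The Fourier weight of $h$ on vectors with more than $k/2$ zero entries is at most $\frac2k\sum_i\|E_ih\|_2^2$. Since $\widehat{h^2}(-\beta)=\sum_\alpha\hat h(\beta+\alpha)\hat h(\beta-\alpha)$, the Cauchy--Schwarz inequality gives
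\begin{equation}\label{eq:tail}
\Big|\widehat{h^2}(-\beta)-\sum_{|\alpha|\leq k}\hat h(\beta+\alpha)\hat h(\beta-\alpha)\Big|\leq3\|h\|_2\Big(\frac1k\sum_i\|E_ih\|_2^2\Big)^{1/2}.
\end{equation}

\subsection{Sets with small influences}

The three lemmas in this subsection make no assumption on degrees.

\begin{Lemma}\label{lem:cubic}
If $I(S)\leq1/50$, then $\max_\beta|\hat g(\beta)|\geq1/2$.
\end{Lemma}
\begin{proof}
This is clear for $n=0$, so let $n\geq1$. Choose $x,y,z\in\Z_3^n$ with independent coordinate triples. For $i\leq t$ let $(x_i,y_i,z_i)$ be uniform subject to $x_i+y_i+z_i=0$, and for $i>t$ let it be uniform subject to $x_i=y_i=z_i$. Put $\Phi_t=\E[g(x)g(y)g(z)]$. Then $\Phi_0=\E g^3=2+3\eps$ and $\Phi_n=\sum_\beta\hat g(\beta)^3$.

To compare $\Phi_t$ with $\Phi_{t-1}$, condition on all coordinates other than $t$. This leaves three functions $f_1,f_2,f_3$ on $\Z_3$, and the two conditional expectations are
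\[\sum_a\hat f_1(a)\hat f_2(a)\hat f_3(a)\qquad\text{and}\qquad\sum_{a+b+c=0}\hat f_1(a)\hat f_2(b)\hat f_3(c).\]
Three non-zero elements of $\Z_3$ with sum zero are equal. So the two sums agree if $f_1,f_2,f_3$ all have mean zero, which fails with probability at most $3I_t$. Both sums always lie in $[-4,8]$. Hence $\Phi_n\geq2+3\eps-36I\geq2-39/50$. On the other hand, $\Phi_n\leq(2+\eps)\max_\beta|\hat g(\beta)|$ by Parseval's identity.
\end{proof}

\begin{Lemma}\label{lem:quadratic}
For all $L,\theta>0$ there is $\zeta>0$ with the following property. If $n\geq1$, $I(S)\leq L$ and all influences of $S$ are at most $\zeta$, then $|\hat g(\beta)^2-\overline{\hat g(\beta)}|\leq\theta$ for every $\beta$.
\end{Lemma}
\begin{proof}
If $\beta_i=0$ for some $i$, then $|\hat g(\beta)|^2\leq I_i\leq\zeta$, which suffices. Otherwise apply \eqref{eq:tail} to $g$, noting that $\widehat{g^2}(-\beta)=\overline{\hat g(\beta)}$ and $\|g\|_2\leq2$. The term $\alpha=0$ is $\hat g(\beta)^2$. In every other term, one of $\beta\pm\alpha$ has a zero entry. By Cauchy--Schwarz and \eqref{eq:ball}, the terms with $1\leq|\alpha|\leq k$ therefore contribute at most
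\[4\Big(\sum_i\sum_{|\alpha|\leq k}|\widehat{E_ig}(\beta+\alpha)|^2\Big)^{1/2}\leq8\Big(2^k\sum_iI_i^{1+\gamma}\Big)^{1/2}.\]
Thus $|\hat g(\beta)^2-\overline{\hat g(\beta)}|\leq6\sqrt{L/k}+8\sqrt{2^kL\zeta^\gamma}$. Choose $k$ large and then $\zeta$ small.
\end{proof}

So every Fourier coefficient of such a set is close to zero or to a cube root of unity. We now show that they cannot all be close to zero.

\begin{Lemma}\label{lem:close}
For all $L\geq1$ and $\delta>0$ there is $\eta>0$ with the following property. If $n\geq1$, $I(S)\leq L$ and all influences of $S$ are at most $\eta$, then $\mu(S\triangle B)\leq\delta$ for some Latin set $B$.
\end{Lemma}
\begin{proof}
Take $\zeta$ from Lemma~\ref{lem:quadratic} with parameters $4L$ and $1/8$. Let $P\subseteq[n]$ contain each coordinate independently with probability $p=1/(200L)$. Given $P$, fix the coordinates outside $P$ at random, one at a time. This produces a chain of fibres $S=S^0,\dots,S^N$.

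Let $M_i(t)$ be the conditional expectation of $(E_ig)^2$ after $t$ steps. This is a non-negative martingale, and it equals $I_i(S^t)$ as long as $i$ is free. Consider three events.
\begin{itemize}
\item Since $\E I(S^N)=pI(S)$, we have $I(S^N)>1/50$ with probability at most $1/4$.
\item By Doob's inequality, $\sum_iM_i(t)$ ever exceeds $4L$ with probability at most $1/4$.
\item The expectation of $M_i(N)^2$ is the left side of \eqref{eq:hyper} with $h=(E_ig)^2$ and $r=1-p$. By Doob's inequality, some $M_i(t)$ exceeds $\zeta$ with probability at most $16L\eta^{\gamma(1-p)}/\zeta^2$. This is at most $1/4$ for small $\eta$.
\end{itemize}
Fix an outcome in which none of these events occurs, and let $b_t$ be the largest modulus of a Fourier coefficient of $g_{S^t}$. Lemma~\ref{lem:cubic} gives $b_N\geq1/2$. Lemma~\ref{lem:quadratic} gives $b_t(1-b_t)\leq1/8$ for $t<N$, so these $b_t$ lie outside $[1/6,1/2]$. A Fourier coefficient of a layer is a sum of three Fourier coefficients of the whole set, multiplied by roots of unity. Hence $b_{t-1}\geq b_t/3$, and backward induction gives $b_0\geq1/2$.

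Choose $\beta$ with $|\hat g(\beta)|\geq1/2$. If $\eta<1/4$, then $\beta$ has no zero entry. By Lemma~\ref{lem:quadratic} again, taking $\eta$ small makes $\hat g(\beta)$ as close as we wish to $\omega^{-c}$ for some $c\in\Z_3$. The Latin set $B=\{x:\beta\cdot x=c\}$ has $g_B=2\operatorname{Re}\omega^{\beta\cdot x-c}$. Therefore
\[9\mu(S\triangle B)=\E(g-g_B)^2=4+\eps-4\operatorname{Re}\big(\omega^c\hat g(\beta)\big),\]
which is at most $9\delta$ for small $\eta$, since $|\eps|\leq\eta$.
\end{proof}

\subsection{Beyond the ratio bound}

For sets of bounded degree, the error in Lemma~\ref{lem:close} can be improved dramatically.

\begin{Theorem}\label{thm:influence}
For every $d\geq1$ there is $\eta_d\in(0,1)$ with the following property. Let $n\geq1$, and let $S\subseteq\Z_3^n$ be a $d$-improper independent set with $n\eps\geq-1$ and all influences at most $\eta_d$. Then some Latin set $B$ satisfies
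\[\mu(S\triangle B)\leq-n\eps.\]
In particular $\ex(S)\leq0$, with equality only if $S$ is Latin.
\end{Theorem}
\begin{proof}
Lemma~\ref{lem:basic}(c) gives $I\leq3d+1$. By Lemma~\ref{lem:close}, there is a Latin set $B=\{x:\beta\cdot x=c\}$ for which $\delta=\mu(S\triangle B)$ is as small as we wish in terms of $d$. If $\delta=0$, we are done. Suppose that $\delta>0$ and $\delta>-n\eps$. Since $\delta\geq3^{-n}$, we may assume that $n\geq12d$. From $0\leq I\leq6d\delta-n\eps$ we obtain $I\leq7d\delta$ and $\eps\leq\delta/2$.

Let $h=\mathbf 1_S-\mathbf 1_B$. Then $\|h\|_2^2=\delta$ and $\sum_i\|E_ih\|_2^2=I/9\leq d\delta$. Moreover,
\[2|\widehat{h^2}(-\beta)|\geq\E[h^2g_B]=2\mu(B\setminus S)-\mu(S\setminus B)=\frac{\delta-\eps}2\geq\frac\delta4.\]
Applying \eqref{eq:tail} and \eqref{eq:ball} with $k=48^2d$ gives $\delta/8\leq2^k\delta^{1+\gamma}+\delta/16$. This is false for small $\delta$.
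\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $\eps_d(n)\in[0,2]$ be the largest relative excess of a $d$-improper independent set in $\Z_3^n$, and let $S$ attain it.

For (a), put $K=\lceil6d/\eta_d\rceil$ and suppose that $n\geq K$. Starting from $S$, repeat the following step at most $K$ times. If the current fibre has positive excess, choose a coordinate of influence greater than $\eta_d$ and fix it at random; otherwise stop. Such a coordinate exists by Theorem~\ref{thm:influence}.

For a fibre of dimension $n'$, consider twice its number of edges divided by $3^{n'-1}$. This quantity is non-negative and starts at no more than $3d$. By Lemma~\ref{lem:basic}(a), each step lowers it by at least $\eta_d$ in expectation. So the expected number of steps is at most $3d/\eta_d$, and we make $K$ steps with probability at most $1/2$. The expected relative excess of the final fibre is $\eps(S)$. Hence $\eps_d(n)\leq\eps_d(n-K)/2$, which gives $\eps_d(n)\leq4\cdot2^{-n/K}$.

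For (b), take a random subcube of dimension $m=\lfloor\sqrt{n/d}\rfloor$. Delete each vertex of $S$ that has neighbours in $S$ in at least $2a$ free directions. For a given vertex this has probability at most $(dm/n)^{2a}\leq(d/n)^a$. What remains in the subcube is a $4a$-improper independent set. Thus $\eps_d(n)\leq\eps_{4a}(m)+3(d/n)^a$, and (b) follows from (a).
\end{proof}

\section{The \texorpdfstring{$1$-improper}{1-improper} independence number of \texorpdfstring{$H(n,3)$}{H(n,3)}}\label{sec:exact}

We first show that, apart from edges in a few popular directions, the monochromatic edges of a $1$-improper $3$-colouring lie in at most $18$ special subcubes. We then use Section~\ref{sec:spectral} to transfer this structure to an arbitrary set of positive excess.

\subsection{The \texorpdfstring{$1$-improper $3$-colourings}{1-improper 3-colourings} of the Hamming graph}

Throughout this subsection, $\phi:\Z_3^m\to\Z_3$ is a $1$-improper colouring. A vertex is \textsl{matched in direction $i$} if it has a neighbour of its own colour in that direction. All other neighbours of a matched vertex have colours different from its own. Let $\rho_i$ be the proportion of lines in direction $i$ that contain a monochromatic edge, and put
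\[D(x)=\{i:\phi(x+e_i)=\phi(x-e_i)\}.\]
A \textsl{core} is a subcube $Q$ with between one and five fixed coordinates, each of which belongs to $D(x)$ for every $x\in Q$. Every fixed coordinate $i$ of a core satisfies $\rho_i\geq3^{-4}$.

\begin{Theorem}\label{thm:cores}\leavevmode
\begin{enumerate}[(a)]
\item If $j\in D(x)$ and $\rho_j<3^{-22}$, then $x$ lies in a core.
\item The cores that are maximal under inclusion are pairwise at distance at least $3$, and there are at most $18$ of them.
\end{enumerate}
\end{Theorem}

We begin with planes. Let $i\in D(x)$, let $c=\phi(x\pm e_i)$ and let $j\neq i$. The four \textsl{corners} $x+se_i+te_j$ with $s,t=\pm1$ have colours $c+M(s,t)$, where $M(s,t)=\pm1$. No three corners have the same colour, so there are three cases.
\begin{itemize}
\item $M=\pm t$. Equivalently, $i\in D(x+te_j)$ for all $t$. We write $i\succ j$ at $x$.
\item $M=\pm s$. The corners are matched in direction $j$, which forces $\phi(x\pm e_j)=c$. Thus $j\in D(x)$ and $j\succ i$.
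\item $M=\pm st$. We say that $(i,j)$ is \textsl{twisted} at $x$.
\end{itemize}
Whenever we write $i\succ j$ or call $(i,j)$ twisted at $x$, it is understood that $i\in D(x)$.

\begin{Lemma}\label{lem:plane}
Let $i\in D(x)$ and $c=\phi(x\pm e_i)$.
\begin{enumerate}[(a)]
\item If $j\in D(x)$, then $\phi(x\pm e_j)=c$.
\item If $j\notin D(x)$ and $(i,j)$ is twisted, then one of $x\pm e_j$ has colour $c$ and the other is matched in direction $i$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In (a), with $j\neq i$, the matched vertices $x\pm e_j$ are between them adjacent to all four corners. The corners carry both colours other than $c$.

In (b), each of $x\pm e_j$ has colour $c$ or is matched to a corner. They do not both have colour $c$. If both were matched to corners, the line through $x$ in direction $j$ would be properly coloured without the colour $c$.
\end{proof}

\begin{Lemma}\label{lem:spread}\leavevmode
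\begin{enumerate}[(a)]
\item If $i\succ j$ at $x$ and $k\neq i$, then the pair $(i,k)$ falls into the same one of the three cases at $x$, $x+e_j$ and $x-e_j$.
\item If $i\succ j$ at $x$ for all $j\in J$, then $i\in D(y)$ for all $y$ in the subcube through $x$ with free set $J$.
\item If $i$ is fixed in a subcube $Q$ and $i\in D(y)$ for all $y\in Q$, then no pair of free directions is twisted at a vertex of $Q$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (a) is clear for $k=j$. Otherwise, reflect $j$ so that $\phi(x+se_j\pm e_i)=c+s$ for $s\in\Z_3$. Let $M_s$ be the corner function of $(i,k)$ at $x+se_j$. Wherever $M_s>M_{s-1}$, the two corresponding corners have the same colour, so they are matched in direction $j$. If $(i,k)$ is not twisted at $x+se_j$, then its corners are already matched in direction $i$ or $k$. Hence $M_{s+1}\leq M_s\leq M_{s-1}$. The three functions have mean zero, so they are equal. This proves (a), and (b) follows by applying (a) repeatedly.

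For (c), the map $\lambda(y)=\phi(y+e_i)$ is a proper colouring of $Q$ that agrees nowhere with $\phi$. In particular it is affine. If $(j,k)$ is twisted at $y$, then $\phi$ is affine with slopes $1$ and $-1$ on the two lines in direction $k$ through $y\pm e_j$. One of these slopes differs from that of $\lambda$, so $\phi$ and $\lambda$ agree somewhere on that line.
\end{proof}

The relation $\succ$ is transitive. Indeed, if $k\succ i\succ j$ at $x$, then Lemma~\ref{lem:spread}(a) gives $k\in D(x\pm e_j)$, so $k\succ j$. Thus $\succ$ is a strict partial order on $D(x)$, in which two elements are incomparable exactly when they are twisted.

\begin{Lemma}\label{lem:order}
Let $i,j\in D(x)$ with $i\succ j$.
\begin{enumerate}[(a)]
\item If $(j,k)$ is twisted, then so is $(i,k)$, and $i$ is the only element above $j$. Moreover, the two corners $x+se_j+te_k$ whose colour is not $\phi(x+se_j+e_i)$ have the same value of $t$, and are matched in direction $i$.
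\item We have $i\succ k$ for every $k\notin D(x)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Write $y_s=x+se_j$. After renaming colours, $\phi(y_s\pm e_i)=s$ for $s\in\Z_3$.

In (a), transitivity excludes $k\succ i$, and Lemma~\ref{lem:spread}(b),(c) exclude $i\succ k$. So $(i,k)$ is twisted at $x$, and hence at each $y_s$. Reflect $k$ so that $\phi(y_s+te_k)=st$ for $s,t=\pm1$. By Lemma~\ref{lem:plane}(b), the vertices $y_{\pm1}-e_k$ are matched in direction $i$. If also $i'\succ j$, then $\phi(y_s\pm e_{i'})=s$ by Lemma~\ref{lem:plane}(a). The same vertices are then matched in direction $i'$, so $i'=i$.

In (b), suppose that $(i,k)$ is twisted at $x$, and hence at $y_1$. Either $j\succ k$ or $(j,k)$ is twisted at $x$, and in both cases $k\notin D(y_1)$. So one of $y_1\pm e_k$ is matched in direction $i$, which excludes $j\succ k$. By Lemma~\ref{lem:plane}, one of $x\pm e_k$ is now matched in both directions $i$ and $j$, a contradiction.
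\end{proof}

The next lemma is proved in Appendix~\ref{app}, using only the lemmas above.

\begin{Lemma}\label{lem:antichain}
Every antichain $K$ in $D(x)$ has at most five elements. If some element of $K$ is not maximal in $D(x)$, then $|K|\leq4$.
\end{Lemma}

\begin{Lemma}\label{lem:top}
If $D(x)$ is non-empty, then it has a subset $T(x)$ with $1\leq|T(x)|\leq5$ such that $D(x)\setminus T(x)$ is a chain lying below every element of $T(x)$.
\end{Lemma}
\begin{proof}
Starting from $D(x)$, delete the least element for as long as there is one and at least two elements remain. Call the resulting set $T(x)$. If $|T(x)|\geq2$, then its minimal elements form an antichain $K$ with $|K|\geq2$. By Lemma~\ref{lem:order}(a), each element of $K$ has at most one element above it.

Suppose that $i\succ j$ and $l\succ k$ for distinct $j,k\in K$. Then $(i,k)$ is twisted, so $i\neq l$. For some $s$ and $t$, the corners $x\pm e_j+te_k$ are matched in direction $i$ and the corners $x+se_j\pm e_k$ are matched in direction $l$. These pairs share a corner, a contradiction. Hence $T(x)$ has at most one element outside $K$, and Lemma~\ref{lem:antichain} gives $|T(x)|\leq5$.
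\end{proof}

\begin{Lemma}\label{lem:twisted}
If some pair $(j,k)$ is twisted at some vertex $x$, then $\rho_j\geq3^{-22}$.
\end{Lemma}
\begin{proof}
We use induction on $m$, the case $m\leq23$ being trivial. For $m\geq24$, it suffices to find $l\neq j$ such that each layer in direction $l$ has a twisted pair with first entry $j$. If $j\succ l$ at $x$ for some $l$, this follows from Lemma~\ref{lem:spread}(a).

Otherwise $j$ is minimal in $D(x)$. Then either $D(x)=T(x)$, or $j$ is the least element and $|D(x)|\leq2$ by Lemma~\ref{lem:order}(a). So at least $19$ directions $k$ lie outside $D(x)$, and $(j,k)$ is twisted for each of them.

Put $R(y)=(\phi(y),\phi(y+e_j),\phi(y-e_j))$, and name the colours $a,b,c$ so that $R(x)=(a,c,c)$. By Lemma~\ref{lem:plane}(b), after reflecting $k$ we have
\[R(x+e_k)=(b,a,b)\qquad\text{and}\qquad R(x-e_k)=(c,b,a),\]
or the same with the last two entries exchanged in both. After reflecting $j$, ten directions have the displayed pattern. For each of them, two of the six vertices on the displayed lines are matched in direction $j$. Each of the other four is matched in at most one direction. Since $\binom{10}2>40$, there are $k,l$ among the ten such that, for all $s,t=\pm1$, the triple $R(x+se_k+te_l)$ differs in every entry from both $R(x+se_k)$ and $R(x+te_l)$.

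Let $s=\pm1$ and $y=x+se_l-se_k$. Then $R(y)=(a,c,c)$, so $j\in D(y)$. The neighbours of $y$ in direction $k$ are $x+se_l$ and $x+se_l+se_k$. They have different colours, and $j\notin D(x+se_l)$. Hence $(j,k)$ is twisted at $y$. Together with $x$, this covers all three layers in direction $l$.
\end{proof}

\begin{proof}[Proof of part (a) of Theorem~\ref{thm:cores}]
By Lemma~\ref{lem:twisted}, no pair $(j,k)$ is twisted at $x$. If $j\in T(x)$, then $j\succ k$ for all $k\notin T(x)$, and Lemma~\ref{lem:spread}(b) gives $\rho_j\geq3^{-4}$. So $j\notin T(x)$. By Lemmas~\ref{lem:top} and~\ref{lem:order}(b), we have $i\succ k$ for all $i\in T(x)$ and $k\notin T(x)$. By Lemma~\ref{lem:spread}(b), the subcube through $x$ with fixed set $T(x)$ is a core.
\end{proof}

For part (b), we adapt the proof of the Johnson bound for codes~\cite{Joh}.

\begin{proof}[Proof of part (b) of Theorem~\ref{thm:cores}]
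In this proof all cores are maximal. The distance between two subcubes is the number of coordinates that they fix to different values. Let $Q$ and $Q'$ be distinct cores.
\begin{itemize}
\item If they meet, then some $i$ is fixed only in $Q$ and some $j$ is fixed only in $Q'$. At a common vertex, both $i\succ j$ and $j\succ i$.
\item If they are at distance $1$, then a line joining them is monochromatic.
\item If they are at distance $2$, then the middle vertex of a shortest path is matched in two directions.
\end{itemize}
All three are impossible, so the distance is at least $3$.

Next, suppose that a vertex, say $0$, is at distance $2$ from $r$ cores. Each of these fixes two coordinates to non-zero values and at most three to zero. No two fix the same coordinate to the same non-zero value, as they would then be at distance at most $2$. In the sum of all pairwise distances, each zero therefore contributes at most $2$, and disagreements between non-zero values contribute at most $r$ in total. Hence $3\binom r2\leq7r$, and so $r\leq5$.

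Call a vertex \textsl{covered} if it is within distance $1$ of a core. Let $Q$ be a core with five fixed coordinates, and let $x\in Q$. Changing two of these five coordinates of $x$ gives $40$ vertices. We claim that at least $10$ of them are uncovered.

If one of the $40$ is covered, then it is adjacent to a vertex $x'$ of another core. This $x'$ differs from $x$ in exactly three coordinates, all of which are fixed in both cores. Each such $x'$ is adjacent to three of the $40$. It remains to show that each of the ten triples of coordinates gives at most one $x'$.

Two vertices $x',x''$ for the same triple would lie in different cores. So we may assume that $x,x',x''$ read $000$, $111$, $222$ on the triple, where $2=-1$. By Lemma~\ref{lem:plane}(a), their neighbours in these three directions have colours $c,c',c''$ respectively. These colours are distinct: for instance, $100$ is matched to $200$ and adjacent to $110$. But $012$ is adjacent to $010$, $011$ and $022$, which are all matched elsewhere. No colour is left for it, and the claim follows.

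Now let every covered vertex give charge $1$ to its core, and let every uncovered vertex give $1/5$ to each core at distance $2$. The total charge is at most $3^m$. A core with $t\leq4$ fixed coordinates receives at least $(1+2t)3^{m-t}\geq27\cdot3^{m-5}$. A core with five fixed coordinates receives at least $(11+2)3^{m-5}$. So there are at most $243/13<19$ cores.
\end{proof}

\subsection{From sets to colourings}

In this subsection, $S\subseteq\Z_3^n$ runs through a sequence of $1$-improper independent sets of positive excess, with $n\to\infty$. A set of coordinates is \textsl{bounded} if its size is bounded along the sequence, and all fibres are taken over bounded sets. We freely permute coordinates and pass to subsequences, so that every bounded quantity that we consider converges. We write $\eta=\eta_1$.

The fibres over a given set have positive average relative excess, and Theorem~\ref{thm:general}(a) bounds each of them from above. So every fibre $U$ satisfies $n\eps(U)\to0$. By Lemma~\ref{lem:basic}(c), it follows that $I(U)\leq1+o(1)$.

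Call $U$ \textsl{almost Latin} if $\mu(U\triangle B)\to0$ for some Latin sets $B$. In that case $I(U)\to0$ by Lemma~\ref{lem:basic}(c), and the fibres of $U$ are almost Latin too. By Theorem~\ref{thm:influence}, a fibre whose influences are all at most $\eta$ is almost Latin.

\begin{Lemma}\label{lem:junta}
Let $U$ and $V$ be fibres of $S$ over the same set.
\begin{enumerate}[(a)]
\item For every $\xi>0$ there is a bounded set $J$ such that all but a proportion $\xi$ of the fibres of $U$ over $J$ are almost Latin. The same then holds for every bounded superset of $J$.
\item Let $X$ be $U\cap V$ or $U\setminus V$, and suppose that $\mu(X)\not\to0$. Then there is a bounded set $W$ such that $X$ meets all but a proportion $o(1)$ of the subcubes with free set $W$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (a), start from $U$. While the current fibre has a coordinate of influence greater than $\eta$, fix one such coordinate at random, for at most $\lceil2/(\eta\xi)\rceil$ steps. By Lemma~\ref{lem:basic}(b), the expected number of steps is at most $I(U)/\eta\leq2/\eta$. So with probability at least $1-\xi$ we stop early, at an almost Latin fibre. Let $J$ consist of all coordinates fixed in some run of this process.

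For (b), apply (a) to $U$ and $V$ with $\xi=\frac14\lim\mu(X)$ and a common set $J$. There is $u\in\Z_3^J$ such that $\mu(X_u)\not\to0$ and both $U_u$ and $V_u$ are almost Latin, say close to $B$ and $B'$. The corresponding set $Y=B\cap B'$ or $Y=B\setminus B'$ is non-empty, so it contains an affine subspace of codimension at most $2$. Hence there are coordinates $j,j'$ such that $Y$ meets every subcube with free set $\{j,j'\}$. Since $\mu(Y\setminus X_u)\to0$, we can take $W=J\cup\{j,j'\}$.
\end{proof}

The next lemma finds a single colouring of bounded dimension that records the structure of $S$.

\begin{Lemma}\label{lem:model}
After passing to a subsequence and permuting the coordinates other than the first, there are constants $1\leq k\leq m$ and a $1$-improper colouring $\phi:\Z_3^m\to\Z_3$ such that, for all $u,v\in\Z_3^k$:
\begin{enumerate}[(a)]
\item $\rho_j<3^{-22}$ for $k<j\leq m$;
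\item if $\ex(S_u)>0$, then $\phi_u$ is not proper; and
\item $\phi_u=\phi_v$ if and only if $\mu(S_u\triangle S_v)\to0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{lem:junta}(a) to $S$ with $\xi=3^{-24}$. We may take $J=[k]$. Then $\sum_{j>k}I_j(S)$, which is the average of the $I(S_u)$, is at most $\xi+o(1)$.

For each $u$ with $\ex(S_u)>0$, Theorem~\ref{thm:influence} gives a direction $j_u$ of influence greater than $\eta$ in $S_u$. By Lemma~\ref{lem:basic}(a), two layers of $S_u$ in that direction intersect in density at least $\eta/6$. Apply Lemma~\ref{lem:junta}(b) to this intersection. Also apply it to $S_u\setminus S_v$ whenever $\mu(S_u\triangle S_v)\not\to0$, which is allowed because both fibres have density $1/3+o(1)$. Choose $m\geq k$ and order the coordinates so that $[m]$ contains all the $j_u$ and all the resulting sets $W$. As $I(S)$ is bounded, we may also assume that $I_n(S)\to0$.

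Give the coordinates $m+1,\dots,n-1$ a uniformly random value $z$. With probability $1-o(1)$, for every $y\in\Z_3^m$ there is exactly one $\phi(y)\in\Z_3$ with $(y,z,\phi(y))\in S$. The monochromatic edges of $\phi$ are the edges of $S$ over $z$, so $\phi$ is $1$-improper. With probability $1-o(1)$, each set to which we applied Lemma~\ref{lem:junta}(b) has a point over $z$, and no set $S_u\triangle S_v$ of density $o(1)$ has one. This gives (b) and (c).

Finally, $3^{m-1}\rho_j$ is the number of edges of $S$ in direction $j$ over $z$. By Lemma~\ref{lem:basic}(a), this number has expectation $3^{m-1}\cdot\frac32(I_j+\eps)$. By Markov's inequality, $\sum_{k<j\leq m}\rho_j<9\xi=3^{-22}$ with probability at least $1/2$. So some $z$ has all three properties. There are finitely many possibilities for $\phi$, so it is constant on a subsequence.
\end{proof}

Call a set \textsl{twinned} if it has two layers $U,V$ in the same direction with $\mu(U\triangle V)\leq\eta/4$.

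\begin{Lemma}\label{lem:twinned}
For all sufficiently large $n$, every twinned $1$-improper independent set in $\Z_3^n$ has excess at most $1$.
\end{Lemma}
\begin{proof}
We claim that there is $n_0$ with the following property. If $n>n_0$ and $S\subseteq\Z_3^n$ is such a set with $\ex(S)\geq2$, then its third layer $R$ is twinned and satisfies $\ex(R)\geq\ex(S)+1$. Iterating the claim gives a subset of $\Z_3^{n_0}$ of excess more than $n-n_0$. This is impossible for large $n$, so the lemma follows.

To prove the claim, take a sequence of counterexamples, in which $U$ and $V$ are the layers $x_1=\pm1$. No edge of $U$ has an end in $V$. So Lemma~\ref{lem:basic}(a) gives $I(U)\leq3\mu(U\setminus V)+o(1)\leq\eta$, and likewise $I(V)\leq\eta$. By Theorem~\ref{thm:influence}, both layers are almost Latin and have excess at most $0$. Since $\eta/4<4/9$, they are close to the same Latin set, and so $\mu(U\triangle V)\to0$.

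If $\ex(U)=\ex(V)=0$, then $U=V$ is Latin and $R$ is disjoint from it. Theorem~\ref{thm:PT}(b) then gives $\ex(S)=\ex(R)\leq1$, which is false. Hence $\ex(R)\geq\ex(S)+1$.

Take $\phi$ from Lemma~\ref{lem:model}, and let $Q\subseteq\Z_3^m$ be the subcube $x_1=0$. By (c), we have $1\in D(x)$ for all $x\in Q$. So by Lemma~\ref{lem:spread}(c), no pair of directions other than $1$ is twisted in $Q$. Since $\ex(R)>0$, part (b) gives $x\in Q$ with $D(x)\neq\{1\}$. A maximal element $j$ of $D(x)\setminus\{1\}$ satisfies $j\succ l$ for all $l\neq1,j$. By Lemma~\ref{lem:spread}(b), the colouring $\phi$ agrees on two layers of $Q$ in direction $j$. In particular $\rho_j\geq1/3$, so $j\leq k$ by (a). Now (c) shows that $R$ is twinned, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Theorem~\ref{thm:PT}(a). Suppose that there is a sequence of sets $S$ with $\ex(S)\geq19$, and take $\phi$ from Lemma~\ref{lem:model}. By part (a) of that lemma, the fixed coordinates of every core lie in $[k]$.

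For each maximal core $Q$, drop one of its defining equations, and let $Q^+$ be the subcube of $\Z_3^n$ defined by the others. By Theorem~\ref{thm:cores}(b), there are at most $18$ subcubes $Q^+$ and they are pairwise disjoint. By Lemma~\ref{lem:model}(c), the fibre of $S$ on $Q^+$ is twinned. So it has excess at most $1$ by Lemma~\ref{lem:twinned}.

Now let $u\in\Z_3^k$ satisfy $\ex(S_u)>0$. By Lemma~\ref{lem:model}(b), there are a vertex $x$ extending $u$ and a direction $j>k$ with $j\in D(x)$. By Theorem~\ref{thm:cores}(a), the vertex $x$ lies in a maximal core $Q$. The whole subcube over $u$ then lies in $Q^+$.

Thus the part of $S$ outside the subcubes $Q^+$ is a union of fibres of excess at most $0$. Hence $\ex(S)\leq18$, a contradiction.
\end{proof}

\appendix

\section{Bounding the antichains}\label{app}

Here we prove Lemma~\ref{lem:antichain}. We may assume that $x=0$ and $\phi(\pm e_i)=0$ for all $i\in D(0)$. For distinct $i,j\in K$ there is then $\sigma_{ij}=\pm1$ such that
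\[\phi(se_i+te_j)=\sigma_{ij}st\qquad\text{for } s,t=\pm1.\]
The \textsl{restriction} of a vertex to a set of coordinates is obtained by setting all other coordinates to zero.

The \textsl{sign} of a triple $\tau=\{i,j,k\}\subseteq K$ is $\pi=\sigma_{ij}\sigma_{jk}\sigma_{ik}$. It is unchanged by reflections. Among the eight vertices with support $\tau$, two opposite vertices, the \textsl{poles}, have all three of their restrictions to pairs coloured $\pi$. The other six form a hexagon. Each of these has one restriction to a pair coloured $\pi$ and two coloured $-\pi$. So a hexagon vertex either has colour $0$, or has colour $\pi$ and is matched to one of its restrictions. The colours around the hexagon are therefore $\pi0\pi0\pi0$ or $\pi00\pi00$.
\begin{itemize}
\item In the first case, the hexagon vertices of colour $\pi$ are the neighbours of one pole, which we call the \textsl{apex} of $\tau$. They are matched to the restrictions of the apex to the three pairs.
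\item In the second case, they are matched to the two vertices of colour $\pi$ with support $P$, for a single pair $P\subset\tau$. We say that $\tau$ \textsl{leans on} $P$. The four hexagon vertices whose restriction to $P$ has colour $-\pi$ are coloured $0$ and are matched among themselves.
\end{itemize}

\begin{Lemma}\label{lem:triples}\leavevmode
\begin{enumerate}[(a)]
\item If a triple leans on $P$, then no other triple of the same sign contains $P$.
\item If two triples of the same sign share a pair and both have an apex, then the apexes are opposite on that pair.
\item No four elements of $K$ contain three triples of the same sign.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (a), suppose that $\{1,2,3\}$ leans on $\{1,2\}$ and has the same sign as $\{1,2,4\}$. By negating colours and reflecting, we may assume that the five $\sigma_{ij}$ involved equal $1$. The vertices $\pm(e_1+e_2)$ are matched in direction $3$. So $\{1,2,4\}$ has no apex and does not lean on $\{1,2\}$. By symmetry, it leans on $\{1,4\}$. Consider the path
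\[(1,-1,-1,1),\qquad(1,-1,1,1),\qquad(-1,-1,1,1).\]
For each of its vertices, the restrictions to our two triples have colours $0$ and $1$ in some order, and both are matched elsewhere. So the whole path has colour $-1$, a contradiction.

For (b), the restrictions of the two apexes to the common pair have the same colour and are matched in different directions. They are thus distinct, and hence opposite.

For (c), the product of the four signs is $1$. So if three are equal, then all four are. By (a), all four triples then have an apex. By (b), the three apexes of the triples through one element have pairwise opposite entries at that element, which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:antichain}]
For $j\in K$, label each edge $kl$ of the complete graph on $K\setminus\{j\}$ with the sign of $\{j,k,l\}$. By Lemma~\ref{lem:triples}(c), no triangle has three equal labels.

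Suppose that $|K|=6$. Then, for every $j$, the edges of each label form a $5$-cycle. So every pair lies in two triples of each sign, and every triple has an apex by Lemma~\ref{lem:triples}(a). By Lemma~\ref{lem:triples}(b), the $j$th entry of the apex alternates around a $5$-cycle. This is impossible, so every antichain has at most five elements.

Now suppose that $|K|=5$ and $i\succ j$ for some $j\in K$. Reflect so that $\phi(se_j\pm e_i)=s$ and $\sigma_{jk}=1$ for all $k\in K\setminus\{j\}$. By Lemma~\ref{lem:order}(a), the vertices $\pm e_j-e_k$ are matched in the direction $i\notin K$. So a triple $\{j,k,l\}$ of sign $\pi$ either leans on $\{k,l\}$ or has apex $(x_j,x_k,x_l)=(\pi,1,1)$. In the first case, call the edge $kl$ \textsl{leaning}.

Consider a triangle on $K\setminus\{j\}$, in which $kl$ and $kl'$ have label $\pi$ and $ll'$ has label $-\pi$. The triple $\{k,l,l'\}$ has sign $-\pi$, so $ll'$ is not leaning by Lemma~\ref{lem:triples}(a). By Lemma~\ref{lem:triples}(b), one of the other two edges is leaning, say $kl$. Suppose that $kl'$ is not, and consider the vertex
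\[(x_j,x_k,x_l,x_{l'})=(-\pi,1,-1,1).\]
Its restrictions to $\{j,k,l\}$, $\{j,k,l'\}$ and $\{j,l,l'\}$ have colours $0$, $\pi$ and $-\pi$, and all are matched elsewhere. No colour is left for it. Hence $kl'$ is leaning as well.

So every triangle on the four vertices of $K\setminus\{j\}$ has exactly two leaning edges, and these have equal labels. The leaning edges therefore form a $4$-cycle with a common label $\pi$. All four triples in $K\setminus\{j\}$ then have sign $-\pi$, contrary to Lemma~\ref{lem:triples}(c).
\end{proof}

\end{document}
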